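# The 2-D Peskin problem beyond the angle π/4: nonlinear tension, supercritical data, and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Wei proved global regularity for a well-stretched Hookean string of class $h^{1,\alpha}$ whose two-point angle $\Phi$ satisfies $|\Phi|<\pi/4$. We prove global regularity under a strictly weaker condition on the shape, and for every smooth increasing tension law. For uniformly elliptic laws, including Hooke's, we obtain global solutions from arbitrary monotone $W^{1,p}$ parametrizations, $p>1$, with corners allowed and no well-stretched condition. We also show that without the well-stretched condition uniqueness fails, even for injective $C^\infty$ data.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $X(\cdot,t):\mathbb T\to\mathbb C$ be a closed string, oriented counterclockwise. Put
$$\lambda=|X_s|,\quad \tau=X_s/\lambda,\quad d\ell=\lambda\,ds,\quad T=\mathcal T(\lambda),\quad dm=\tfrac1{4\pi}T\,d\ell .$$
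A prime denotes evaluation at a second label $s'$, never a derivative. The Peskin problem, which describes the motion of the string in planar Stokes flow, is
$$\partial_tX(s)=\mathrm{p.v.}\int_{\mathbb T}\operatorname{Re}\Big[\frac{\tau'^2}{(X(s')-X(s))^2}\Big](X(s')-X(s))\,dm'.\tag{P}$$

A *tension law* is a function $\mathcal T\in C^\infty(0,\infty)$ with $\mathcal T>0$ and $d\mathcal T/d\lambda>0$. Hooke's law is $\mathcal T(\lambda)=\lambda$. We sometimes assume
$$\mathcal T(0+)=0,\qquad 0<\inf d\mathcal T/d\lambda\le\sup d\mathcal T/d\lambda<\infty.\tag{H}$$
A string is *well-stretched* if $|X(s)-X(s')|\ge c|s-s'|_{\mathbb T}$ for some $c>0$. A *smooth solution* is $C^\infty$ and well-stretched at each time. Its enclosed area $\pi R^2$ is conserved.

For a rectifiable Jordan curve $\Gamma$ of length $L$ and diameter $D$, define
$$r=|X(s)-X(s')|,\qquad \Phi(s,s')=\arg\frac{\tau\tau'}{(X(s)-X(s'))^2}\in(-\pi,\pi].$$

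### Previous results

Local well-posedness and stability of circles for Hooke's law are due to Lin–Tong [LT] and Mori–Rodenberg–Spirn [MRS]. Critical spaces were treated in [GMS, CN]. For nonlinear laws, local well-posedness was proved in [CS, CHN], and García-Juárez–Haziot [GH] obtained global solutions near a uniformly stretched circle, with small corners allowed. All these results assume a well-stretched condition.

The best global result I know of for large stretching is that of Tong and Wei [TW, Theorem 1.1]. For Hooke's law, a well-stretched datum in the little Hölder space $h^{1,\alpha}$ with $\sup|\Phi|<\pi/4$ has a unique global solution, which converges exponentially in $H^2$. Supercritical ($H^1$) data have been treated only for exactly straight strings [T] and exact circles [TW, Theorem 1.2].

### New results

Define, with respect to arclength,
$$\gamma(\Gamma)=\operatorname*{ess\,sup}\frac{|\Phi|}{1+r^2/(15D^2)} .$$
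Call $\Gamma$ *admissible* if $\gamma(\Gamma)<\pi/4$.

**Theorem 1.** Let $\mathcal T$ be any tension law. Let $X_0$ be well-stretched, with $\partial_sX_0\in\dot B^{1/2}_{2,1}$. For Hooke's law, one may instead assume $X_0\in h^{1,\alpha}$ for some $0<\alpha<1$.

If $X_0(\mathbb T)$ is admissible, the unique local solution of (P) is global and smooth for $t>0$. The quantity $\gamma$ is nonincreasing, and $X$ converges exponentially in every $C^n$ to an equilibrium $X_\infty=x_\infty+Re^{i(s+\xi_\infty)}$.

**Theorem 2.** Assume (H), and let $1<p<\infty$. Let $X_0\in W^{1,p}(\mathbb T)$ trace an admissible curve once, monotonically; it may be constant on intervals. Then (P) has a solution $X\in C([0,\infty);W^{1,p})$ with $X(0)=X_0$ that is smooth for $t>0$. Moreover, for some equilibrium $X_\infty$,
$$\|X(t)-X_\infty\|_{C^n}\le Ce^{-ct}\qquad(t\ge\delta>0).\tag{1.1}$$
The constants $C,c>0$ depend only on $n,\delta,\mathcal T,R$, and not otherwise on $X_0$.

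**Theorem 3.** For Hooke's law there is an injective $C^\infty$ parametrization $X_0$ of the unit circle, with $\partial_sX_0$ vanishing at exactly one point, from which a continuum of distinct global solutions start. They are smooth for $t>0$ and belong to $C([0,\infty);W^{1,p})$ for every $p<\infty$.

Thus uniqueness cannot be added to Theorem 2, nor to the energy-class existence theorems of [T, TW].

Since $\gamma\le\sup|\Phi|$, every shape allowed in [TW] is admissible. So is any lens bounded by two circular arcs with turning angle less than $\pi/4$ at its corners, because $\Phi$ is Möbius invariant.

The geometric condition is strictly weaker even for analytic curves. Consider the 3:2 ellipse $e^{is}+\frac15e^{-is}$, and put $\sigma=s+s'$ and $S=\sin^2\frac{s-s'}2$. Then
$$\Phi=-4\sum_{n\ge1}\frac{\sin n\sigma}{n5^n}\sin^2\frac{n(s-s')}2,\qquad \frac{r^2}{D^2}=\frac{S(13-5\cos\sigma)}{18}.$$
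Hence $\sup|\Phi|\ge4\arctan\frac15>\frac\pi4$. The ellipse is nevertheless admissible, because
$$|\Phi|-\frac\pi{60}\frac{r^2}{D^2}\le0.763\,S+0.32\,S(1-S)+0.013\le0.776<\frac\pi4 .$$

The gain in angle is modest: the bound grows from $45^\circ$ for short chords to $48^\circ$ for diameters. Global regularity for arbitrary shapes is not proved here.

## 2. Preliminaries

### Results used from the literature

**(L)** [CS, §1.3] A well-stretched $X_0$ with $\partial_sX_0\in\dot B^{1/2}_{2,1}$ has a unique local solution. It is smooth for $t>0$ and continuous in $C^1$ at $t=0$. The existence time and the $C^n$ norms of $X_s$ at positive times are controlled by $\mathcal T$, the well-stretched constant and $\|\partial_sX_0\|_{C^{3/4}}$. (The quantitative theorem in [CS] uses a weaker Besov norm, after modifying $\mathcal T$ outside the relevant range.) For Hooke's law, the qualitative assertions also hold in $h^{1,\alpha}$ [MRS].

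**(DG)** [L, Theorem 1.1] Let $a(s,s',t)$ be symmetric in $s,s'$ and bounded between two positive constants. Bounded weak solutions of
$$\partial_tv=\mathrm{p.v.}\int_{\mathbb R}a\,\frac{v(s')-v(s)}{(s'-s)^2}\,ds'$$
on $\mathbb R\times(t-\sigma,t]$ satisfy $|v(s+y,t)-v(s,t)|\le C\|v\|_\infty(|y|/\sigma)^{\beta_0}$. Here $C,\beta_0>0$ depend only on the bounds for $a$.

### Geometry

Consider a smooth curve with $|\Phi|\le\Psi\le48^\circ$. Let $\kappa$ be its curvature and $\kappa_*=\max|\kappa|$. Following [TW], invert the curve about $X(s)$:
$$Y_s(s')=\frac{\tau(s)}{X(s)-X(s')},\qquad |Y_s|=\frac1r,\qquad \partial_{\ell'}Y_s=\frac{e^{i\Phi}}{r^2}.$$
Thus $Y_s$ traces a graph over $\mathbb R$, from left to right, with inclination $\Phi$. In particular,
$$L=\int\frac{|dY_s|}{|Y_s|^2}\le\frac1{\cos\Psi}\int_{\mathbb R}\min(D^2,y^{-2})\,dy\le5.98\,D.\tag{2.1}$$

Let $x$ be the signed length of the shorter arc $[s,s']$. By [TW, Proposition 3.2], which requires only $\Psi<\pi/2$,
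$$2R\le D\le CR,\qquad c|x|\le r\le|x|.\tag{2.2}$$
Some tangent of this arc is parallel to the chord. Therefore
$$|\Phi|\le\int_{[s,s']}|\kappa|\,d\ell\le\kappa_*|x|,\qquad 0\le\int\frac{\cos\Phi-\cos2\Phi}{r^2}\,d\ell'\le C\Psi\kappa_*.\tag{2.3}$$

Put $k(s,s')=2\operatorname{Im}Y_s(s')$. This function is smooth on $\mathbb T^2$, with $k(s,s)=\kappa(s)$ and $|k|\le2/r$.

For three distinct labels $s_0,s_1,s_2$, write
$$r=|X(s_1)-X(s_2)|,\qquad r_j=|X(s_0)-X(s_j)|\quad(j=1,2),$$
and let $A$ be the angle of the triangle at $X(s_0)$. Let $a_0\in[-\Psi,\Psi]$ be the inclination of the chord joining $Y_{s_0}(s_1)$ and $Y_{s_0}(s_2)$. This chord has length $r/(r_1r_2)$. Define $a_1,a_2$ by permuting the labels.

Squaring the chord gives $2a_0=\Phi(s_0,s_1)+\Phi(s_0,s_2)-\Phi(s_1,s_2)$ modulo $2\pi$. The equality is exact because $5\Psi<2\pi$. Hence
$$a_i+a_j=\Phi(s_i,s_j)\qquad(i\ne j).$$
For $j=1,2$ set
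$$h_j=\sin2(a_0+a_j)-\sin2a_0=2\sin a_j\cos(2a_0+a_j).$$

### Evolution equations

With principal values understood, smooth solutions satisfy
$$\partial_t\log\lambda=\frac1{4\pi}\int\frac{T'\cos2\Phi-T\cos\Phi}{r^2}\,d\ell',\tag{2.4}$$
$$\partial_t\kappa=3\int\frac{\cos2\Phi}{r^2}\,(k(s,s')-\kappa(s))\,dm',\tag{2.5}$$
$$\partial_t\Phi(s_1,s_2)=-\int\Big(\frac{h_1}{r_1^2}+\frac{h_2}{r_2^2}\Big)dm(s_0),\tag{2.6}$$
$$\partial_t\log r=\int\frac{\cos2a_0\cos A}{r_1r_2}\,dm(s_0).\tag{2.7}$$

For Hooke's law, the first three are in [TW, §2.2, Lemmas 4.1 and 3.1]. The general case follows by relabelling the string, at a fixed time, so that tension is proportional to stretch [TW, §3.2].

To prove (2.7), normalize $X(s_0)=0$ and $\tau(s_0)=1$. The kernel of (P) is then $u(z)=-\frac12(z^{-1}+z\bar z^{-2})$. With $y_j=1/z_j$, direct calculation gives
$$\operatorname{Re}\frac{u(z_1)-u(z_2)}{z_1-z_2}=\operatorname{Re}(y_1\bar y_2)\operatorname{Re}\frac{\bar y_1-\bar y_2}{y_1-y_2}=\frac{\cos A\cos2a_0}{r_1r_2}.$$

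All maxima and minima below are locally Lipschitz in time. At almost every time, their derivatives can be computed at any extremal point. Differential inequalities are understood in this sense.

## 3. A weighted maximum principle

**Proposition 4.** Let $X$ be a smooth solution with admissible initial shape, and put $M=m(\mathbb T)$. Then
$$\dot\gamma\le-\frac{M}{200D^2}\,\gamma .$$

The proof rests on a pointwise inequality that does not involve the tension.

**Lemma 5.** Let a smooth curve have $D=1$ and $0<\gamma\le\pi/4$. Put $\epsilon=\gamma/15$. Every triple satisfies
$$|a_0|\le\gamma+\epsilon\min\{1,\ (6-r)r_1r_2/r\}.\tag{3.1}$$
If $\Phi(s_1,s_2)=\gamma+\epsilon r^2$, then for every $s_0\ne s_1,s_2$,
$$\mathcal S:=\frac{h_1}{r_1^2}+\frac{h_2}{r_2^2}+2\epsilon r^2\,\frac{\cos2a_0\cos A}{r_1r_2}\ge1.15\,\epsilon.\tag{3.2}$$

*Proof.* Every pair satisfies $|\Phi|\le\gamma+\epsilon r^2\le\Psi:=\gamma+\epsilon$, and $\epsilon\le\pi/60$. Integrating $dY_{s_0}$ over the arc between $s_1$ and $s_2$ that avoids $s_0$ gives
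$$\frac r{r_1r_2}\sin(\pm a_0-\gamma)=\int\frac{\sin(\pm\Phi(s_0,s)-\gamma)}{|X(s)-X(s_0)|^2}\,d\ell\le\epsilon(L-r).$$
Now (3.1) follows from (2.1), the bound $|a_0|\le\Psi$, and $y\le1.001\sin y$ on $[0,\epsilon]$.

For (3.2), assume by symmetry that $\rho=r_1/r_2\le1$. Set
$$b=-\epsilon r^2\rho\cos A,\qquad |b|\le\epsilon\rho .$$
Since $r\ge r_2(1-\rho)$, (3.1) gives
$$|a_0|\le\gamma+7\epsilon\rho.\tag{3.3}$$

*Step 1. We show that*
$$(1-\rho^2)(b-a_1)\le2\epsilon\rho^2.\tag{3.4}$$
We have $a_1=\gamma+\epsilon r^2-a_2\ge\epsilon r^2-\epsilon$ and $b\le\epsilon r^2$. This proves (3.4) when $\rho^2\ge1/3$.

Let $\rho^2\le1/3$ and $\xi=r/r_2$, so that $|\xi-1|\le\rho$. We claim that
$$a_2\le\gamma+\epsilon(rr_2+\rho^2).\tag{3.5}$$
We may assume $a_2>\gamma$. Let $w(Y)=\min(1,|Y|^{-2})$. The graph $Y_{s_2}$ has inclination at most $\gamma+\epsilon w$. Its points with labels $s_1,s_0$ have moduli $1/r,1/r_2$ and are at distance $\rho/r$.

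From the left one of these two points, start the curve with inclination $\vartheta=c_0+\epsilon w$, where $c_0$ is a constant. For $c_0=\gamma$ it passes on or above the right point, by ODE comparison. For $c_0=0$ it passes below. Hence it joins the two points for some $c_0\in[0,\gamma]$.

Let $Y(\sigma)$, $0\le\sigma\le l$, be this curve, parametrized by arclength from the point of modulus $1/r$. Let $\omega\le\epsilon$ be the oscillation of $\vartheta$. Then $|\vartheta-a_2|\le\omega$, so $l\le\rho/(r\cos\epsilon)$. Also $|Y||Y_{\sigma\sigma}|\le2\epsilon$, so $(|Y|^2)_{\sigma\sigma}\le2+4\epsilon$.

Put $\theta=\sigma/l$ and $n=(1-\theta)/r+\theta/r_2$. Since $\theta(1-\theta)\le n^2rr_2/4$,
$$|Y|^2\ge n^2-(1+2\epsilon)l^2\theta(1-\theta)\ge(1-e)n^2,\qquad e:=0.28\rho^2/\xi\le\tfrac14 .$$
As $\int_0^1n^{-2}d\theta=rr_2$, the mean $\bar w$ of $w$ along this curve satisfies
$$\bar w\le\frac{rr_2}{1-e}\le rr_2+0.38\rho^2 .$$
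Next, $|w_\sigma|\le2w$ gives $\omega\le2\epsilon l\bar w\le3\epsilon\rho$. The mean of $\sin(\vartheta-a_2)$ is zero, so $a_2\le c_0+\epsilon\bar w+\omega^3/6$. This proves (3.5).

By the law of cosines, $b=\frac12\epsilon r^2(\xi^2-1-\rho^2)\le\epsilon r^2(\xi-1)$. Together with (3.5), this yields
$$b-a_1\le\epsilon\,[rr_2(\xi-1)^2+\rho^2]\le2\epsilon\rho^2,$$
and (3.4) follows.

*Step 2. We show that $h_1+h_2\ge8.3\,\epsilon$.* Both $a_0$ and $a_0+a_j$ lie in $[-\Psi,\Psi]$. So if $a_j\ge0$, then $h_j\ge\phi(a_j)$, where
$$\phi(a)=2\sin a\cos(2\Psi-a)=\sin2\Psi-\sin(2\Psi-2a).$$
This function is convex on $[0,\Psi]$ and increasing on $[\gamma/2,\Psi]$. If $a_1,a_2\ge0$, then $a_1+a_2\ge\gamma$ gives
$$h_1+h_2\ge2\phi(\gamma/2)\ge4\sin(\gamma/2)\cos73.5^\circ\ge0.5535\,\gamma\ge8.3\,\epsilon .$$
Otherwise one of $a_1,a_2$ lies in $[-\epsilon,0)$ and the other is at least $\gamma$. Then
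$$h_1+h_2\ge\phi(\gamma)-2\epsilon\ge1.8\,\gamma\cos51^\circ-2\epsilon>8.3\,\epsilon .$$

*Step 3.* Put $H=h_1-2b\cos2a_0$. Taylor's formula gives
$$H\ge2\int_{a_0+b}^{a_0+a_1}\cos2v\,dv-2b^2 .$$
If $a_1<b$, then (3.4) gives $(1-\rho^2)H\ge-5\epsilon\rho^2$.

If $a_1\ge b$, use (3.3) and $a_0+a_1\le\gamma+\epsilon r_1^2$. The interval of integration lies in $[-\frac\pi4-8\epsilon\rho,\ \frac\pi4+\epsilon\rho]$. Since $\cos2v\ge-2(|v|-\frac\pi4)_+$, we get $H\ge-132\epsilon^2\rho^2\ge-7\epsilon\rho^2$.

In both cases,
$$\begin{aligned}r_1^2\mathcal S&=(1-\rho^2)H+\rho^2(h_1+h_2-2b\cos2a_0)\\&\ge\epsilon\rho^2\big[8.3-2\rho-\max\{5,\,7(1-\rho^2)\}\big]\ge1.15\,\epsilon\rho^2 .\end{aligned}$$
Since $r_1\le\rho$, this proves (3.2). ∎

*Proof of Proposition 4.* Consider a time with $0<\gamma<\pi/4$, and choose the unit of length so that $D=1$ at that time.

For a pair realizing the diameter, $(1-r_1^2)(1-r_2^2)\ge0$ gives
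$$\frac{\cos A}{r_1r_2}=\frac{r_1^2+r_2^2-1}{2r_1^2r_2^2}\le\frac12 .$$
If $\cos2a_0<0$, then (3.1) gives $|\cos2a_0|\le10\epsilon r_1r_2$. In either case the integrand in (2.7) is at most $0.53$. Thus $\dot D\le0.53M$.

Now take a pair realizing $\gamma$. After replacing $X(s)$ by $\overline{X(-s)}$ if necessary, $\Phi(s_1,s_2)=\gamma+\epsilon r^2$. By (2.6), (2.7) and (3.2),
$$\Big(1+\frac{r^2}{15}\Big)\dot\gamma=-\int\mathcal S\,dm+2\epsilon r^2\dot D\le-0.09\,\epsilon M .$$
So $\dot\gamma\le-\gamma M/200$. In particular, admissibility is preserved. ∎

## 4. Proof of Theorem 1

By rescaling $X$ and $\mathcal T$, we may assume $R=1$. Let $X$ be a smooth solution on $[0,t_{\max})$ with admissible initial shape. Unless stated otherwise, constants depend only on $\mathcal T$. Put
$$\lambda_+=\max\lambda,\quad\lambda_-=\min\lambda,\quad T_\pm=\mathcal T(\lambda_\pm),\quad t_*=\min(t,1),\quad g=\frac{\gamma M}{D^2},\quad\eta=\cos2\gamma .$$

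The set $\{\lambda\le1/2\}$ has length at most $\pi$, while $L\ge2\pi$. Hence $M\ge c$. Proposition 4 and the definition of $\gamma$ now give
$$\gamma\le\frac\pi4e^{-ct},\qquad\int_0^{t_{\max}}g\,dt\le50\pi,\qquad\eta\ge ct_*,\qquad\frac{\cos2\Phi}{r^2}\ge\frac\eta{r^2}-\frac\gamma{D^2}.\tag{4.1}$$
So although the kernel $\cos2\Phi/r^2$ may change sign, the effect of its negative part is integrable in time.

We use the following comparison on $[t-t_*/2,t]$, for a constant $B\ge0$:
$$\text{if }\ \dot y\le C(1+g)-c\eta y^2\ \text{ wherever }y>B,\quad\text{then}\quad y(t)\le B+C/t_*^2.\tag{4.2}$$
To prove it, subtract $\int C(1+g)$ from $y$ and compare with $\dot y=-ct_*y^2$.

**Lemma 6.** The quantity $\kappa_*+\lambda_++\lambda_-^{-1}$ is bounded on $[0,t_{\max})$ in terms of its initial value. Under (H), it is also at most $\exp(C/t_*^2)$.

*Proof. Curvature.* We first show that $|k|\le\max(\kappa_*,3)$. At an off-diagonal extremum of $k$,
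$$0=\partial_\ell k=2\operatorname{Re}Y_s(s')\,(\kappa(s)-k).$$
Thus either $k=\kappa(s)$ or $\operatorname{Re}Y_s(s')=0$. The graph $Y_s$ contains a point of modulus at most $2/D\le1$. So in the second case the slope bound gives $|k|\le2/\cos48^\circ<3$.

Suppose $\kappa_*\ge3$ and $|\kappa(s)|=\kappa_*$. Then $\kappa_*-k\operatorname{sgn}\kappa(s)$ lies in $[0,2\kappa_*]$, and it is at least $\kappa_*/2$ when $r\ge4/\kappa_*$. By (2.5) and (4.1),
$$\frac d{dt}\log\kappa_*\le6g-\frac32\eta\int_{r\ge4/\kappa_*}\frac{dm'}{r^2}.\tag{4.3}$$

*Stretch.* Since $\cos2\Phi\le\cos\Phi$, equations (2.3), (2.4) and (4.1) give, at the respective extremal points,
$$\frac d{dt}\log\lambda_+\le-c\int\frac{T_+-T'}{r^2}\,d\ell',\tag{4.4}$$
$$\frac d{dt}\log\lambda_-\ge\frac\eta{4\pi}\int\frac{T'-T_-}{r^2}\,d\ell'-g-C\gamma\kappa_*T_-.\tag{4.5}$$
Both $g$ and $\gamma$ are integrable in time, so (4.3)–(4.5) prove the first assertion.

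*Universal bounds.* Under (H), Cauchy–Schwarz gives, for $\delta\le1$,
$$\int_{r\ge\delta}\frac{dm'}{r^2}\ge c\int_{r\ge\delta}\frac{\lambda'^2}{r^2}\,ds'\ge c\Big(\int_{r\ge\delta}\frac{d\ell'}r\Big)^2\ge c\log^2\delta .$$
Hence (4.2) and (4.3) give $\log\kappa_*\le C/t_*^2$.

If $\lambda_-\le1$, restrict the integral in (4.5) to $r\ge\lambda_-$. By (2.2) it is at least $c\log^2\lambda_--C$. The last term of (4.5) is bounded when $\lambda_-\kappa_*\le1$. So (4.2), with $B=C/t_*^2$, gives $-\log\lambda_-\le C/t_*^2$.

Finally, $\{\lambda\le L/\pi\}$ has $ds$-measure at least $\pi$, and hence length at least $\pi\lambda_-$. By (4.4), $\dot\lambda_+\le-c\lambda_-\lambda_+^2$ whenever $\lambda_+\ge2L/\pi$. This gives the bound on $\lambda_+$. ∎

**Lemma 7.** If $\kappa_*+\lambda_++\lambda_-^{-1}\le B$ on $[t_1-\delta,t_1]$, then $\|X_s(t_1)\|_{C^{3/4}}\le C(B,\delta)$.

*Proof.* Here constants may depend on $B$ and $\delta$. Using $\sum_n(y+2\pi n)^{-2}=(4\sin^2\frac y2)^{-1}$, write (2.4) as
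$$\partial_t\lambda=\mathrm{p.v.}\int_{\mathbb R}a\,\frac{\lambda'-\lambda}{(s'-s)^2}\,ds'+f,\qquad a=\frac{\sin^2\frac{s-s'}2}{\pi r^2}\,\lambda\lambda'\cos\Phi\,\frac{T'-T}{\lambda'-\lambda}.\tag{4.6}$$
The coefficient $a$ is symmetric, $c\le a\le C$, and $|f|\le C\gamma$ by (2.3).

Let $v$ solve the homogeneous linear equation with $v=\lambda$ at time $t-\sigma$. By the maximum principle, $|v-\lambda|\le C\sigma$ at time $t$. Apply (DG) with $\sigma=|y|^{1/2}$. This bounds $\lambda$ in $C^\beta$ on $[t_1-\delta/2,t_1]$, for some $0<\beta\le1/4$.

We improve the exponent by a two-point argument in the style of [KNV]. Let $N=[\lambda]_{C^{3/4}}$ be large, with $\lambda(s_1)-\lambda(s_2)=Nh^{3/4}$ and $h=|s_1-s_2|$. Define $y_0$ by $Ny_0^{3/4}=y_0^\beta$. Then $h\le Cy_0$, and $y_0\to0$ as $N\to\infty$.

Since the curvature is bounded, $X_s$ has modulus of continuity $C\min(Ny^{3/4},y^\beta)$. The same expression bounds $|a(s,s\pm y)-a(s,s)|$. Therefore
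$$\partial_t\lambda(s_j)=a(s_j,s_j)I_j+O(y_0^\beta Nh^{-1/4}),\qquad I_j=\int_0^\infty\frac{\lambda(s_j+y)+\lambda(s_j-y)-2\lambda(s_j)}{y^2}\,dy .$$

Extremality of the pair gives $I_1\le CNh^{-1/4}$ and $I_2\ge-CNh^{-1/4}$. Pairing $s_1\pm y$ with $s_2\pm y$ shows that the numerator in $I_1-I_2$ is nonpositive. For $y<h/2$, the opposite pairing bounds it by
$$N\big[(h+2y)^{3/4}+(h-2y)^{3/4}-2h^{3/4}\big]\le-cNh^{-5/4}y^2 .$$
So $I_1-I_2\le-cNh^{-1/4}$. Also $|a(s_1,s_1)-a(s_2,s_2)|\le Cy_0^\beta$. For large $N$ we conclude that $\dot N\le-cN/h\le-cN^{7/3}$, which bounds $N(t_1)$. ∎

*Proof of Theorem 1.* The quantity $\gamma$ is continuous under $C^1$ convergence of well-stretched strings. By (L), we may therefore start at a small positive time, when the solution is smooth and admissible. Lemmas 6 and 7, (2.2) and (L) show that the solution is global. They also show that, away from $t=0$, it is uniformly well-stretched and $X_s$ is bounded in every $C^n$.

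Evaluating (4.6) at the extrema of $\lambda$ gives
$$\frac d{dt}(\lambda_+-\lambda_-)\le-c(\lambda_+-\lambda_-)+C\gamma .$$
By interpolation, $\|\lambda_s\|_\infty$ and $\|\Phi\|_{C^1}$ decay exponentially. The definitions give
$$\partial_\ell\Phi(s,s')=\kappa(s)-k(s,s'),\qquad|k(s,s')-k(s',s)|\le2|\Phi|/r .$$
Hence the oscillation of $\kappa$ decays exponentially.

The function $X_{ss}/X_s=\lambda_s/\lambda+i\kappa\lambda$ has mean $i$. Thus $X_{ss}-iX_s$ decays exponentially, and so does the part of $X$ orthogonal to $1$ and $e^{is}$, in every $C^n$. Uniformly stretched circles are stationary. Moreover, the right side of (P) is Lipschitz from $C^2$ to $C^0$ on uniformly well-stretched strings with $X_s$ bounded in $C^1$. So $\partial_tX$ decays exponentially. Interpolation and conservation of area complete the proof. ∎

Under (H), all constants in this argument are independent of the datum for $t\ge\delta$, by Lemma 6. This proves (1.1) for smooth solutions.

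## 5. Proof of Theorem 2

Assume (H), and keep the setting of Section 4. The bounds of Lemma 6 give compactness for $t>0$, but they are too singular to show that the initial datum is attained. For that we need a polynomial bound.

**Lemma 8.** The total curvature $\Theta=\int|\kappa|\,d\ell$ satisfies $\Theta(t)\le C/t_*^2$.

*Proof.* Fix $s_0$. Regard $r$, $\Phi$ and $k=k(s,s_0)$ as functions of $s$. Put
$$P=\frac{\tau(s_0)^2\tau}{(X(s_0)-X)^3},\qquad B=\frac{X(s_0)-X}\tau,\qquad\mathcal A=2\operatorname{Re}P\operatorname{Im}B=r^2k\operatorname{Re}P .$$
Since $P_\ell=i\kappa P+3P/B$ and $B_\ell=-1-i\kappa B$,
$$\mathcal A_\ell=6\operatorname{Re}(P/B)\operatorname{Im}B-2\kappa\operatorname{Re}(P\bar B)=\frac{\cos2\Phi}{r^2}(3k-2\kappa).$$

For almost every $t$ we have $\dot\Theta=\int\operatorname{sgn}\kappa\,(\partial_t\kappa+\kappa\,\partial_t\log\lambda)\,d\ell$. Insert (2.4) and (2.5), and exchange the variables in the term containing $\cos\Phi$. This gives
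$$\dot\Theta=\lim_{\delta\to0}\int dm(s_0)\int_{|s-s_0|>\delta}\Big[\operatorname{sgn}\kappa\;\mathcal A_\ell-|\kappa(s_0)|\frac{\cos\Phi}{r^2}\Big]d\ell .$$
The bracket equals $V_\ell-E\cos2\Phi/r^2$ almost everywhere, where
$$V=r^2|k|\operatorname{Re}P-|\kappa(s_0)|\operatorname{Re}Y_{s_0}(s),\qquad E=3(|k|-k\operatorname{sgn}\kappa)+2(|\kappa|-\kappa\operatorname{sgn}k)\ge0 .$$

Let $x$ be signed arclength from $s_0$. Both $r^2\operatorname{Re}P$ and $\operatorname{Re}Y_{s_0}$ equal $-1/x+O(x)$, and $k=\kappa(s_0)+\frac23\kappa_\ell(s_0)x+O(x^2)$. Hence
$$V=-\frac{|k|-|\kappa(s_0)|}x+O(x).$$
So $V$ is bounded uniformly in $s_0$. Its one-sided limits at $s_0$ agree unless $s_0$ is one of the countably many simple zeros of $\kappa$. By dominated convergence, $V_\ell$ contributes nothing.

The angle $b=\arg Y_s(s_0)$ satisfies $k=2\sin b/r$ and $b_\ell=\kappa-k/2$. A primitive of $\operatorname{sgn}\sin b$ has oscillation $\pi$. Thus, on any arc $I$ avoiding $s_0$,
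$$\Big|\int_I\big(\kappa\operatorname{sgn}k-|k|/2\big)\,d\ell\Big|\le\pi.\tag{5.1}$$
In particular $\int|k|\,d\ell\le2\Theta+2\pi\le3\Theta$, and so $\int E\,d\ell\le22\Theta$. By (4.1),
$$\dot\Theta\le22g\Theta-\eta\iint\frac E{r^2}\,d\ell\,dm(s_0).\tag{5.2}$$

Let $Q$ be a large absolute constant, and suppose $\Theta\ge2Q$. Split the curve into $n=\lfloor\Theta/2Q\rfloor$ pairs of adjacent arcs, each arc having total curvature at least $Q$. In one pair, let $I_1$ be the longer arc, of length $l$, and let $I_2$ be the other. Let $I_0$ be the middle third of $I_1$ by length.

On $I_0\times I_2$ we have $cl\le r\le2l$. For $s_0\in I_0$, (5.1) therefore gives $\int_{I_2}E\,d\ell\ge2(Q-\pi-C)\ge1$. By Cauchy–Schwarz, $m(I_0)\ge cl^2/|I_1|$, where $|I_1|$ is the $ds$-measure. So this pair contributes at least $c/|I_1|$ to the double integral in (5.2).

Summing over the pairs gives at least $cn^2\ge c\Theta^2$. Now apply (4.2) to $\Theta\exp(-22\int_0^tg)$. ∎

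**Lemma 9.** For $1<p<\infty$, the norm $\|X_s\|_{L^p}$ is nonincreasing, and
$$\|X(t)-X(0)\|_{L^1}\le Ct^{1-1/p}\log(2/t)\qquad(0<t\le1).$$
Here $C$ depends only on $\mathcal T$, $p$ and an upper bound $N$ for $\|X_s(0)\|_{L^p}$.

*Proof.* The numerator in (2.4) is at most $(T'-T)\cos\Phi$. Multiplying by $\lambda^{p-1}d\ell$, integrating and symmetrizing proves the monotonicity.

The set $\{\lambda\ge\lambda_+/2\}$ has length at most $l=(2/\lambda_+)^{p-1}N^p$. When $l\le1$, restrict (4.4) to $|x|\le l$ to obtain $\frac d{dt}\log\lambda_+\le-c\lambda_+^p$. Thus
$$\lambda_+\le Ct^{-1/p}.\tag{5.3}$$

We will use the following consequence of Fubini's theorem. For fixed $x$, the integral of $\int_{[s,s']}|\kappa|\,d\ell$ with respect to $d\ell(s)$ equals $|x|\Theta$. Together with (2.3) and Lemmas 6 and 8, it gives
$$\iint\frac{\Phi^2}{r^2}\,d\ell\,d\ell'\le C\Theta\int_0^L\min(1,\kappa_*x)\frac{dx}x\le Ct^{-4}.$$

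Let $\mathcal G(\lambda)=\int_1^\lambda dy/\mathcal T(y)$, and put
$$q=\frac{|T-T'|}{\sqrt{TT'}},\qquad\mathcal I=\iint\frac{q^2}{r^2}\,d\ell\,d\ell' .$$
By (H), $\iint q^2d\ell\,d\ell'\le CM$. Symmetrizing (2.4) and using (4.1), we find
$$\frac d{dt}\int\mathcal G(\lambda)\,ds=\frac1{8\pi}\iint\frac{q^2\cos2\Phi-2(\cos\Phi-\cos2\Phi)}{r^2}\,d\ell\,d\ell'\ge ct\,\mathcal I-Cg-Ct^{-4}.$$
Lemma 6 gives $|\mathcal G(\lambda)|\le Ct^{-2}$. Hence
$$\int_{t/2}^t\mathcal I\le Ct^{-4}.\tag{5.4}$$

Split (P) at $|x|=h\le1$. The part with $|x|>h$ is at most $C\lambda_+\log(2/h)$. In the other part, write $T'=T+(T'-T)$.

By (2.2), the kernel of (P) differs from the odd function $\tau/x$ by at most $C|x|^{-1}\int_{[s,s']}|\kappa|\,d\ell$. Since $T\,ds\le C\,d\ell$, the term containing $T$ has $L^1(ds)$ norm at most $Ch\Theta$. For the remaining term, use $|T'-T|/T\le q+q^2$ and Cauchy–Schwarz. Altogether,
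$$\|\partial_tX\|_{L^1}\le C\big(\lambda_+\log(2/h)+h\Theta+\sqrt{h\mathcal I}+h\mathcal I\big).$$
Integrate over $[t/2,t]$ with $h=t^5$. By (5.3), (5.4) and Lemma 8, the result is at most $Ct^{1-1/p}\log(2/t)$. Summing over dyadic intervals finishes the proof. ∎

Admissibility is a nonlinear condition, and it is not clear that mollification preserves it. We use conformal level curves instead.

**Lemma 10.** Every admissible curve $\Gamma$ is a limit of analytic admissible curves, with convergence of lengths and areas, and uniform convergence of constant-speed parametrizations.

*Proof.* Let $F$ map the unit disc $\mathbb D$ conformally onto the interior of $\Gamma$, and let $\Gamma_\varrho=F(\varrho\,\partial\mathbb D)$. By the F. and M. Riesz theorem, $F(\varrho\,\cdot)\to F$ in $W^{1,1}(\partial\mathbb D)$ as $\varrho\to1$, and the boundary map preserves null sets in both directions. This gives the stated convergence. It remains to prove admissibility.

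On $\mathbb D^2$, consider the holomorphic Grunsky-type function
$$H(z,w)=\log\frac{F_z(z)F_z(w)(z-w)^2}{(F(z)-F(w))^2},\qquad H(z,z)=0 .$$
It is invariant under Möbius changes of the source and the target. Inversion about almost any point of $\Gamma$ turns $\Gamma$ into a Lipschitz graph of inclination at most $48^\circ$. A conformal map from the upper half-plane onto the region above such a graph, fixing $\infty$, has derivative in the sector $|\arg|\le48^\circ$ [K, §1]. Its difference quotients lie in the same sector. Hence $|\operatorname{Im}H|\le4\cdot48^\circ$.

On $|z|=|w|=\varrho$, the function $\operatorname{Im}H$ is congruent modulo $2\pi$ to the angle $\Phi$ of $\Gamma_\varrho$. Its radial limits are almost everywhere congruent to the angle of $\Gamma$. They equal that angle, because $5\cdot48^\circ<360^\circ$.

Being bounded, $\operatorname{Im}H$ is the double Poisson integral of these limits. Since $F$ is continuous on $\overline{\mathbb D}$,
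$$|\operatorname{Im}H(z,w)|\le\gamma(\Gamma)\Big(1+\frac{|F(z)-F(w)|^2}{15D^2}\Big)+o(1)$$
uniformly on $|z|=|w|=\varrho$. Thus $\limsup_{\varrho\to1}\gamma(\Gamma_\varrho)\le\gamma(\Gamma)$. ∎

*Proof of Theorem 2.* Write $X_0=Z\circ\psi$, where $Z$ has constant speed and $\psi$ is a nondecreasing circle map of degree one with $\psi_s\in L^p$. Let $Z_j$ be the approximations from Lemma 10, dilated to enclose area $\pi$. Let $\psi_j\to\psi$ be Poisson mollifications, which are smooth diffeomorphisms.

Then $X_0^j=Z_j\circ\psi_j$ converges uniformly to $X_0$, and $\|\partial_sX_0^j\|_{L^p}\to\|\partial_sX_0\|_{L^p}$. Theorem 1 gives global solutions $X^j$. By the universal bounds of Section 4 and Lemma 9, a subsequence converges smoothly on compact subsets of $t>0$. The limit is a smooth solution $X$ satisfying (1.1).

Lemma 9 also gives $X(t)\to X_0$ in $L^1$ as $t\to0$, and $\|X_s(t)\|_{L^p}\le\|\partial_sX_0\|_{L^p}$. Uniform convexity of $L^p$ then yields $X(t)\to X_0$ in $W^{1,p}$. ∎

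## 6. Proof of Theorem 3

### Circular solutions from univalent functions

For $X=c(t)+e^{i\theta(s,t)}$, the kernel of (P) equals $\frac i2e^{i\theta}\cot\frac{\theta'-\theta}2-\frac12e^{i\theta'}$. So, as in [TW, Theorem 1.2], $X$ solves the Hookean problem if
$$\theta_t=\frac1{8\pi}\,\mathrm{p.v.}\int\theta_s(s')^2\cot\frac{\theta'-\theta}2\,ds',\qquad\dot c=-\frac1{8\pi}\int e^{i\theta}\theta_s^2\,ds.\tag{6.1}$$
The first equation is the tangential Peskin problem of [T]. We solve it by conformal welding.

Let $F$ be any univalent holomorphic function on $\mathbb D$, and put $\Omega_t=F(e^{-t/4}\mathbb D)$ for $t>0$. Let $G^t$ map $\mathbb D^*=\{|w|>1\}\cup\{\infty\}$ conformally onto the exterior of $\Omega_t$, fixing $\infty$ with positive derivative. Define the smooth function $\theta$, which has $\theta_s>0$, by
$$G^t(e^{i\theta(s,t)})=F(e^{is-t/4}).\tag{6.2}$$
The operator $\partial_t-\frac i4\partial_s$ annihilates the right side. Therefore
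$$\frac{\partial_tG^t}{w\,\partial_wG^t}=-\frac{\theta_s}4-i\theta_t\qquad\text{at }w=e^{i\theta}.$$
The left side is holomorphic in $\mathbb D^*$ and real at $\infty$. The conjugate function formula, which expresses its imaginary part through its real part, is exactly the first equation of (6.1).

### A datum with many weldings

Choose a smooth $\theta_0$ with $\theta_0(s+2\pi)=\theta_0(s)+2\pi$, with positive derivative off $2\pi\mathbb Z$, and such that near $0$
$$\theta_0(s)=e^{-1/s}\quad(s>0),\qquad\theta_0(s)=-e^{-1/s^2}\quad(s<0).$$
Let $X_0=e^{i\theta_0}$. The idea that such an asymmetric gluing produces a hyperbolic surface is due to Oikawa [O].

Glue $\overline{\mathbb D}\setminus\{1\}$ to $\overline{\mathbb D^*}\setminus\{1\}$ by $e^{is}\sim e^{i\theta_0(s)}$. Classical local welding of smooth diffeomorphisms makes the result a Riemann surface $\Sigma$ with a smooth seam. It is homeomorphic to the plane.

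Near the deleted point, use the complex coordinates $s$ and $\theta$ on the two pieces, and consider the functions $\log\log(1/|s|)$ and $\log\log\log(1/|\theta|)$. They agree on the seam for $s>0$ and differ by $\log2$ for $s<0$. Both have finite Dirichlet integral. Together they define a map from the end of $\Sigma$ to $\mathbb R/(\log2)\mathbb Z$ with finite energy and nonzero degree.

No such map exists on a punctured disc, where the energy would be at least $c\int_0d\varrho/\varrho=\infty$. By uniformization, $\Sigma$ is therefore conformal to $\mathbb D^*$. Normalize this identification to fix $\infty$ with positive derivative. Then compose it with the univalent map
$$\varphi_a(w)=w+a/w,\qquad|a|<1 .$$
Restriction to the two pieces gives univalent maps $F_a$ on $\mathbb D$ and $G_a$ on $\mathbb D^*$. They are smooth with nonzero derivative up to the boundary, except at $1$, and $F_a(e^{is})=G_a(e^{i\theta_0(s)})$.

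Let $\theta^a$ be the solution (6.2) associated with $F_a$.

### Each solution attains the datum

Let $u=\log|G_a^{-1}|$ on $G_a(\mathbb D^*)$ and $v=-\log|F_a^{-1}|$ on $F_a(\mathbb D)$, both extended by zero. They are continuous and subharmonic on $\mathbb C\setminus\{F_a(0)\}$, where their Laplacians each have total mass $2\pi$.

On the seam, these Laplacians are the measures $d\theta_0$ and $ds$. These account for all the mass. Hence $u-Kv$ is superharmonic off $F_a(0)$, where $K=\max\partial_s\theta_0$.

Let $u^t=\log|(G^t)^{-1}|$. Since $\Omega_t=\{v>t/4\}$, the maximum principle gives
$$u\le u^t\le u+K(t/4-v)\qquad\text{outside }\Omega_t.\tag{6.3}$$
Near $\partial\Omega_t$ we have $u=0$. Comparing normal derivatives in (6.3) gives
$$0<\theta^a_s=|\nabla u^t|/|\nabla v|\le K .$$

By (6.3), $u^t\to u$ uniformly as $t\to0$. Near each point of the seam, $\partial\Omega_t$ converges smoothly to the seam. Boundary Schauder estimates and the normalization at $\infty$ then show that $(G^t)^{-1}\to G_a^{-1}$ in $C^1$ up to the boundary there.

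Thus $e^{i\theta^a}\to e^{i\theta_0}$ and $\theta^a_s\to\partial_s\theta_0$ at every $s\notin2\pi\mathbb Z$. By dominated convergence, $e^{i\theta^a}\to X_0$ in $W^{1,p}$ for all $p<\infty$. The velocity $\dot c$ in (6.1) is bounded, so we may take $c(0)=0$. This gives a solution $X^a$ in the stated class with datum $X_0$.

### The solutions are distinct

Suppose $X^a(\cdot,t)=X^b(\cdot,t)$ for some $t>0$. Then the two weldings (6.2) coincide at that time. Hence $F_b\circ F_a^{-1}$, restricted to $F_a(e^{-t/4}\mathbb D)$, extends by means of the exterior maps to a homeomorphism of $\mathbb C$. This homeomorphism is conformal off an analytic curve, so it is affine.

Thus $\varphi_b$ is an affine function of $\varphi_a$ on an open set. This forces $a=b$. ∎
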